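# A short proof that locally p-admissible measures on ℝ are local $A_p$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Shanmugalingam characterized the measures on ℝ that are locally doubling and support a local $p$-Poincaré inequality. They are the local Muckenhoupt $A_p$ weights, or equivalently the weights that agree on each bounded interval with a global $A_p$ weight. We give a short proof for all $1\le p<\infty$ that uses only textbook measure theory.

## 1. The theorem

Fix $1\le p<\infty$. Intervals are nonempty, bounded and open. An interval $I$ has length $|I|$ and radius $r_I=|I|/2$, and $tI$ is the concentric interval of length $t|I|$. Throughout, $\mu$ is a (completed) Borel measure on ℝ with $0<\mu(I)<\infty$ for every interval $I$. Write

$$
\langle f\rangle_I=\frac1{|I|}\int_I f\,dx,\qquad
\langle f\rangle_{I,\mu}=\frac1{\mu(I)}\int_I f\,d\mu .
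$$

We use the definitions of [3]. The measure $\mu$ is *$p$-admissible within* an interval $B$ if there are constants $D,P>0$ and $\lambda\ge1$ such that, for all intervals $I\subset B$,

$$
\mu(2I)\le D\,\mu(I) \tag{1}
$$

and

$$
\big\langle |u-\langle u\rangle_{I,\mu}|\big\rangle_{I,\mu}
\le P\,r_I\,\langle g^p\rangle_{\lambda I,\mu}^{1/p} \tag{2}
$$

whenever $u$ is $\mu$-integrable on $\lambda I$ and $g$ is an upper gradient of $u$. On the line, an upper gradient is a Borel function $g\ge0$ with $|u(x)-u(y)|\le\int_x^y g\,dt$ for all $x<y$. The left side is read as $\infty$ if $u(x)$ or $u(y)$ is infinite.

*Lipschitz $p$-admissibility* requires (1), and requires (2) only for Lipschitz $u$ with the particular upper gradient

$$
\operatorname{Lip}u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|}.
$$

For a weight $w$, which we may take to be Borel and finite, put

$$
[w]_I=\begin{cases}
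\langle w\rangle_I\,\langle w^{-1/(p-1)}\rangle_I^{\,p-1}, & p>1,\\[2pt]
\langle w\rangle_I\,\operatorname{ess\,sup}_I w^{-1}, & p=1.
\end{cases}
$$

Then $w$ is an *$A_p$ weight within $B$* if $\sup_{I\subset B}[w]_I<\infty$.

A property is *local* if it holds within some interval around each point, and *semilocal* if it holds within every interval. In both cases the constants may depend on the interval. It is *global* if it holds within every interval with the same constants.

**Theorem** (Björn–Björn–Shanmugalingam). *The following are equivalent.*

- **(a)** *$\mu$ is semilocally $p$-admissible.*
- **(b)** *$\mu$ is locally $p$-admissible.*
- **(c)** *$\mu$ is locally Lipschitz $p$-admissible.*
- **(d)** *$d\mu=w\,dx$, where $w$ is a local $A_p$ weight.*
- **(e)** *$d\mu=w\,dx$, and for each bounded interval $I$ there is a global $A_p$ weight $\widetilde w$ with $\widetilde w=w$ on $I$.*
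- **(f)** *$d\mu=w\,dx$, where $w$ is a semilocal $A_p$ weight.*

The equivalence of (b), (d) and (e) is the main result of [3], Theorem 1.2 there. The full list is its expanded form, [3, Theorem 4.1].

## 2. Previous work and what is new

Global $A_p$ weights are globally $p$-admissible [7, Theorem 15.21], [4, Theorem 4]. Björn, Buckley and Keith [5] proved the converse on ℝ.

The only earlier proof of the local theorem that I know is the one in [3]. Its hard part is absolute continuity. A piece of $\mu$ is reflected to give a measure on a circle, which is shown to be admissible using results of Keith [8] and Björn–Björn [2]. The circle is then flattened by a theorem of Durand-Cartagena and Li [6]. This gives a globally $q$-admissible measure on ℝ for some $q$, to which [5] applies. A separate argument recovers the exponent $p$. Finally, (e) is obtained from the local-to-semilocal theorems of [2] and a second reflection.

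The contribution of this note is a proof that uses none of these results or constructions. There are two simplifications.

1. **Absolute continuity is proved directly.** We show that the method of [5], testing (2) with a primitive, works locally and can be applied before absolute continuity is known. For $u=\int g$ with $g\ge 0$ merely Borel, $\operatorname{Lip}u$ may differ from $g$ on a set carrying singular mass. We therefore test with smooth $g$ only, and extend the resulting inequality, in which $u$ no longer appears, by density.

2. **The extension is by a constant.** For almost all $a<b$, the weight equal to $w$ on $(a,b)$ and to $1$ elsewhere is a global $A_p$ weight. This one observation replaces both the local-to-semilocal theory and the reflection of weights.

The inequality $(*)$ below is a classical form of the $A_p$ condition, and its connection with absolute continuity is also classical; see [1, Chapter V] and [5]. The test functions in the lemma are standard, and variants appear in [3, Theorem 4.6]. Step 2 is related to the pasting of $A_p$ weights studied by Schröder [10] and Pérez Riera [9]. Everything we need about $A_p$ weights is proved here.

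## 3. Proof

For an interval $I$ and a constant $C$, consider the inequality

$$
\langle g\rangle_I\le C\,\langle g^p\rangle_{I,\mu}^{1/p}
\qquad\text{for all Borel } g\ge0. \tag{$*$}
$$

**Lemma.** *If $d\mu=w\,dx$ on $I$, then $(*)$ holds if and only if $[w]_I\le C^p$.*

*Proof.* Here $(*)$ reads $\langle w\rangle_I\langle g\rangle_I^p\le C^p\langle g^pw\rangle_I$. If $[w]_I\le C^p$, then $w>0$ a.e. on $I$, and this follows from Hölder's inequality applied to $g=(gw^{1/p})\,w^{-1/p}$.

Conversely, assume $(*)$. If $p>1$, take $g=(w+\varepsilon)^{-1/(p-1)}$. It is positive and bounded, and $g^pw\le g$. Hence $\langle w\rangle_I\langle g\rangle_I^{p-1}\le C^p$, and we let $\varepsilon\downarrow0$ by monotone convergence.

If $p=1$, take $g=\chi_{\{w<t\}}$ with $t>\operatorname{ess\,inf}_Iw$. Then $\langle g\rangle_I>0$ and $gw\le tg$. Hence $\langle w\rangle_I\le Ct$, and we let $t\downarrow\operatorname{ess\,inf}_Iw$. ∎

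The implications (a)⇒(b)⇒(c) and (e)⇒(f) are immediate. Three steps close the cycle.

### Step 1: (c)⇒(d)

Let $\mu$ be Lipschitz $p$-admissible within $B$, with constants $D,P,\lambda$. Put $U=\frac14B$ and $C=D^3P$.

*We first prove $(*)$ for every interval $I\subset U$.* Let $I_-$ and $I_+$ be the left and right components of $2I\setminus\overline I$. Then $4I_\pm\subset4I\subset B$ and $2I\subset8I_\pm$. Three applications of (1) give

$$
\mu(2I)\le D^3\mu(I_\pm).
$$

For $g\in C_c^\infty(I)$, put $u(x)=\int_{-\infty}^xg\,dt$ and $m=\langle u\rangle_{2I,\mu}$. Then $\operatorname{Lip}u=|g|$ everywhere, $u=0$ on $I_-$, and $u=T:=\int_Ig\,dx$ on $I_+$. Applying (2) on $2I$, whose radius is $|I|$, we get

$$
\begin{aligned}
|T|\le|m|+|T-m|
&=\langle|u-m|\rangle_{I_-,\mu}+\langle|u-m|\rangle_{I_+,\mu}\\
&\le D^3\langle|u-m|\rangle_{2I,\mu}\\
&\le C|I|\,\langle|g|^p\rangle_{2\lambda I,\mu}^{1/p}
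\;\le\; C|I|\,\langle|g|^p\rangle_{I,\mu}^{1/p}.
\end{aligned}
$$

The last inequality holds because $g$ vanishes outside $I$.

Thus $|\langle g\rangle_I|\le C\langle|g|^p\rangle_{I,\mu}^{1/p}$. Both sides are continuous on $L^p(I,dx+d\mu)$, and $C_c^\infty(I)$ is dense in this space. So $(*)$ holds for bounded Borel $g\ge0$, and then for all Borel $g\ge0$ by monotone convergence.

*Next we prove absolute continuity on $U$.* Let $N\subset U$ be a Borel set of Lebesgue measure zero. Taking $g=\chi_{I\setminus N}$ in $(*)$ gives

$$
\mu(I)\le C^p\mu(I\setminus N)\qquad\text{for every interval } I\subset U .
$$

If $V$ is open and $N\subset V\subset U$, summing over the components of $V$ gives

$$
\mu(N)\le\mu(V)\le C^p\mu(V\setminus N).
$$

By outer regularity the right side can be made arbitrarily small. Hence $\mu(N)=0$.

Countably many such intervals $U$ cover ℝ, so $d\mu=w\,dx$ by the Radon–Nikodym theorem. By the lemma, $w$ is an $A_p$ weight within each $U$. ∎

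### Step 2: (d)⇒(e)

Put $f=w+w^{-1/(p-1)}$ if $p>1$, and $f=w$ if $p=1$. By (d), $f$ is locally integrable, so almost every point is a Lebesgue point of $f$. If $p=1$, then (d) also shows that $1/w$ is essentially bounded on compact sets.

Let $a<b$ be any two Lebesgue points of $f$, and define

$$
\widetilde w=w\ \text{ on }(a,b),\qquad \widetilde w=1\ \text{ elsewhere}.
$$

We show that $\widetilde w$ is a global $A_p$ weight. This proves (e), since $(a,b)$ can be chosen to contain any given bounded set.

The intervals within which $w$ is an $A_p$ weight cover the compact set $[a,b]$. So all sufficiently short subintervals of $[a,b]$ lie in a member of this cover. We can therefore choose Lebesgue points

$$
a=x_0<x_1<\dots<x_n=b
$$

of $f$ such that $w$ is an $A_p$ weight within each $(x_{i-1},x_i)$. Let $A$ be the largest of these $n$ constants.

There is $M<\infty$ such that

$$
\langle f\chi_{(a,b)}\rangle_J\le M\qquad\text{for every interval $J$ containing some }x_i.
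$$

For short $J$ this holds because the finitely many $x_i$ are Lebesgue points. For the remaining $J$ it holds because $f\chi_{(a,b)}$ is integrable.

Now let $J$ be any interval.

- If $J$ contains no $x_i$, it lies in one $(x_{i-1},x_i)$ or is disjoint from $(a,b)$. So $[\widetilde w]_J\le\max\{A,1\}$.
- If $J$ contains some $x_i$, then $\langle\widetilde w\rangle_J\le1+M$. For $p>1$ also $\langle\widetilde w^{-1/(p-1)}\rangle_J\le1+M$, so $[\widetilde w]_J\le(1+M)^p$. For $p=1$ we get $[\widetilde w]_J\le(1+M)\|1/\widetilde w\|_{L^\infty(\mathbb R)}$.

These bounds are finite and independent of $J$. ∎

### Step 3: (f)⇒(a)

Fix an interval $B$. By (f) and the lemma, $(*)$ holds with a single constant $C$ for all intervals contained in $2B$. Let $I\subset B$, so that $2I\subset2B$.

Applying $(*)$ on $2I$ to $g=\chi_I$ gives $\frac12\le C\big(\mu(I)/\mu(2I)\big)^{1/p}$. This is (1) with $D=(2C)^p$.

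If $u$ is $\mu$-integrable on $I$ with upper gradient $g$, then $|u(x)-u(y)|\le\int_Ig\,dt$ for distinct $x,y\in I$. Averaging in $x$ and $y$ with respect to $\mu$ and using $(*)$ gives

$$
\big\langle|u-\langle u\rangle_{I,\mu}|\big\rangle_{I,\mu}
\le\int_Ig\,dt\le2C\,r_I\,\langle g^p\rangle_{I,\mu}^{1/p}.
$$

This is (2) with $P=2C$ and $\lambda=1$. The theorem is proved. ∎

## 4. Remarks

**Smooth functions suffice.** Step 1 uses (2) only for smooth Lipschitz $u$ with $g=|u'|$. So local doubling together with this formally weaker local Poincaré inequality is also equivalent to (a)–(f).

**The constants are explicit.** Step 1 gives $[w]_I\le(D^3P)^p$ for $I\subset\frac14B$, independently of $\lambda$. If $[w]_I\le A$ for all $I\subset2B$, Step 3 gives admissibility within $B$ with $D=2^pA$, $P=2A^{1/p}$ and $\lambda=1$. These two steps therefore also prove the global theorem of [5].

**The endpoints in Step 2 cannot be arbitrary.** The weight $w=|x|^{-1/2}$ is a global $A_p$ weight for every $p\ge1$. With $(a,b)=(0,1)$ and $0<r<1$, however, $[\widetilde w]_{(-r,r)}\ge2^{1-p}r^{-1/2}$, which is unbounded as $r\to0$.
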